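\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The resolution limit of resonant lenses\\ in terms of noise and recording time}
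\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far a resonant structure can push the diffraction limit when the data are noisy and the recording time is finite. Sources with unknown amplitudes lie on a grid of mesh $\ell$ at height $d$ above a rigid wall. An arbitrary lossless structure of bounded volume lies behind the wall, and the far field is recorded during a time $T$. For $\ell\le d\le\sqrt\ell/10$ and $T\ge1/\ell$, we prove that the best stability constant over all structures is $\exp(-d/\ell-m\log(1+m))$ with $m=1/(\ell\sqrt T)$, up to constants in the exponent and a factor $|\log\ell|^3$. The upper bound holds for every geometry and every material contrast. The lower bound is attained by an explicit system of detuned Helmholtz resonators, whose number tends to infinity. As a consequence, over a wide range of signal-to-noise ratios $e^s$, the optimal resolution is of order $(d+T^{-1/2}\log s)/s$. The same law governs time-reversal focusing. This answers a question raised by Ammari and Zhang.
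\end{abstract}

\medskip
\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35L05, 35B34.}

\noindent{\footnotesize Keywords: super-resolution, diffraction limit, Helmholtz resonator, signal-to-noise ratio, time-reversal.}

\tableofcontents

\section{Introduction}

Details of a source that are much finer than the wavelength are carried by evanescent waves and hardly reach a distant observer. In a homogeneous medium, recovering $\ell^{-2}$ pixels of size $\ell$ from the far field requires a signal-to-noise ratio that grows faster than exponentially in $1/\ell$. Lowering the noise therefore improves the resolution only logarithmically.

Resonant media offer a way around this obstruction. A cluster of small resonators placed near the source stores the evanescent field and radiates it slowly, so that spatial detail is converted into a long signal. This was demonstrated with wires in \cite{LLRF} and with Helmholtz resonators in \cite{LFL}. Ammari and Zhang \cite{AZ} gave the first rigorous analysis. For a fixed number of identical resonators with shrinking apertures, they expanded the Green function and found a term in the time-reversed field that varies on a sub-wavelength scale. They posed the problem of quantifying the gain in resolution in terms of the signal-to-noise ratio \cite[Section 7]{AZ}, and they treated the recording time only heuristically \cite[Appendix B]{AZ}.

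Later mathematical works have studied high-contrast media \cite{AZ2}, illumination through resonant holes \cite{LZ}, and wave control by a fixed number of bubbles on a fixed time interval \cite{MS}. In physics, it has long been understood that temporal degrees of freedom can be traded for spatial ones \cite{Lukosz,CS}, and that an object of given size has few radiation channels \cite{BF}. These counting arguments were applied to resonant lenses in \cite{LLC}, and the role of the dwell time was studied in \cite{dH}. Reading a near field with resonators tuned to different frequencies was proposed in \cite{MAT}. Bounds that hold for all geometries are known for the near-field density of states in optics \cite{SFJM}. For time-harmonic lenses limited by absorption, such bounds were obtained recently in \cite{CW}. To our knowledge, no earlier work proves a limit in terms of noise and time for all structures together with a structure that attains it.

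In this paper we prove both. Measure lengths and times in units comparable to the wavelength and the period. Let $d$ be the distance from the sources to the lens, $T$ the recording time, and $s$ the logarithm of the signal-to-noise ratio. In the range stated in Theorem \ref{thm-law}, the best resolution achievable by any lens is
\begin{equation}\label{law}
\ell_*\asymp \frac ds+\frac{\log s}{s\sqrt T}.
\end{equation}
Without a lens the resolution is no better than $(\log s)/s$. Thus the best lens replaces the wavelength by $d/\log s+T^{-1/2}$. In particular, sources at distance $\ell$ from each other and from the lens can be recovered with one sensor, in time $O(\ell^{-2})$, at a signal-to-noise ratio $O(|\log\ell|^3)$.

The key to the upper bound is a sum rule: on average, no lens can amplify the difference of two neighbouring sources by more than a constant. We prove it by truncating the Green function, a device from elliptic theory \cite{GW} that is insensitive to the geometry. For the lower bound we use the aperture integral equations of \cite{AZ} and the frequency coding of \cite{LLRF,MAT}. The difficulty is that the number of resonators is unbounded and the coupling between neighbours is much larger than the spacing of the frequencies. We place the resonators along a badly approximable Kronecker sequence, so that resonators close in frequency are far apart in space. This controls the multiple scattering at the complex frequencies relevant to time $T$, without locating any resonance of the coupled system.

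Section \ref{sec-main} describes the experiment and states the results. Section \ref{sec-pot} contains the potential estimates. Sections \ref{sec-single} and \ref{sec-multi} treat one resonator and the whole system. The main theorems are proved in Section \ref{sec-proofs}, and Section \ref{sec-concl} lists what remains open. Two lemmas of Fourier analysis are given in the appendices.

\section{Far-field imaging and main results}\label{sec-main}

\subsection{The experiment with an arbitrary lens}

Write $x=(x',x_3)$, $\R^3_+=\{x_3>0\}$, $S^2_+=S^2\cap\R^3_+$ and $Q_\rho=[-\rho,\rho]^2$. We identify $\R^2$ with the wall $\{x_3=0\}$.

\begin{definition}
A \emph{lens} is an open set $\Om\supset\R^3_+$ with $\Om\cap\{x_3=0\}\subset\{|x|<2\}$, together with a density $\varrho$ and a compressibility $\kappa$. These are measurable functions on $\Om$, bounded above and below by positive constants, such that
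\[
\varrho=\kappa=1\ \text{ in }\R^3_+,\qquad \int_D\kappa\,dx\le1,\quad\text{where } D=\Om\cap\{x_3<0\}.
\]
\end{definition}

Let $H\ge0$ be the self-adjoint operator on $L^2(\Om,\kappa\,dx)$ given by the form $\int_\Om\varrho^{-1}|\nabla u|^2$ on $H^1(\Om)$. Thus all walls are rigid. No regularity of $\Om$ is assumed, and none of our constants depends on the bounds for $\varrho$ and $\kappa$. Cavities, coiled tubes and high-contrast inclusions are all allowed.

Fix a pulse $f$ whose Fourier transform $\check f(k)=\int f(t)e^{ikt}dt$ belongs to $C_0^\infty(\R\setminus\{0\})$ and is supported in $[-k_*,k_*]$. We assume that $\check f$ is real-analytic and nonzero near some $k_0>0$. For $0<\ell\le1/4$ and $\ell\le d\le1$, the sources occupy the grid
\[
\cY=(\ell\Z^2\cap Q_{1/2})\times\{d\},\qquad n=\#\cY\asymp\ell^{-2}.
\]
Given amplitudes $a\in\C^\cY$, put $g=\sum_ya_y\delta_y$. The causal solution of $\p_t^2u+Hu=f(t)g$ and its far field are
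\begin{equation}\label{wave}
u(t)=\int_{-\infty}^t\frac{\sin((t-\tau)\sqrt H)}{\sqrt H}f(\tau)g\,d\tau,\qquad
R(t,\theta)=\lim_{\rho\to\infty}\rho\,u(t+\rho,\rho\theta).
\end{equation}
Lemma \ref{lem-far} shows that the limit exists. The data $\cA a$ are the restriction of $R$ to $(0,T)\times S^2_+$. The \emph{stability constant} is
\[
\sigma(\Om;\ell,d,T)=\min_{\|a\|=1}\|\cA a\|_{L^2((0,T)\times S^2_+)},\qquad \|a\|^2=\sum_y|a_y|^2 .
\]
If the data have an error of norm $\delta$, least squares recovers $a$ with error at most $\delta/\sigma$. No method does better in the worst case, because there is an $a$ of norm $\delta/\sigma$ for which both $\pm a$ are compatible with zero data. One unit source without a lens gives data of norm of order one. Hence $1/\sigma$ is the signal-to-noise ratio needed to resolve the grid.

Constants $c,C,C_1,\dots$, and those implied by $\lesssim$ and $\asymp$, are positive and depend only on $f$.

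\subsection{A detuned system of Helmholtz resonators}\label{sec-system}

Let $N$ be a large integer, let $\beta$ and $V$ be small, and put $\e=r^2=V/N$. Let $\alpha=(2^{1/3},2^{2/3})$ and let $\{\cdot\}$ be the componentwise fractional part. For $|j|\le N$ define
\[
z_j=2\{j\alpha\}-(1,1)\in Q_1,\qquad \om_j=k_0+\beta j/N,
\]
\[
D_j=\{|x'-z_j|<r,\ -h_j<x_3<0\},\qquad \Lambda_j=\{|x'-z_j|<\e,\ x_3=0\}.
\]
The depth $h_j\asymp1$ is given by (\ref{depth}) and tunes the $j$-th resonator to $\om_j$. The lens is $\Om=\R^3_+\cup\bigcup_j(D_j\cup\Lambda_j)$, with $\varrho=\kappa=1$. This is the geometry of \cite{AZ}, with thin cavities of unequal depths.

We use two properties of the centres:
\begin{equation}\label{kron}
|z_i-z_j|\ge c|i-j|^{-1/2}\quad(i\ne j),\qquad \max_{z\in Q_1}\min_{|j|\le N}|z-z_j|\le CN^{-1/2}.
\end{equation}
The first is the classical bound $\dist(j\alpha,\Z^2)\ge c|j|^{-1/2}$ \cite[Chapter V]{Cassels}. It implies that for $K\ge1$ the unimodular lattice $\{(j/K,\sqrt K(j\alpha-p)):j\in\Z,\ p\in\Z^2\}$ has no short nonzero vector. By Minkowski's second theorem its covering radius is bounded. Taking $K=cN$ gives the second property. For small $V$, the cavities are disjoint and their total volume $O(V)$ is less than one.

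\subsection{Main results on the stability constant}

Set
\[
m=\frac1{\ell\sqrt T},\qquad \Phi=\frac d\ell+m\log(1+m).
\]
Here $m^2$ is the number of unknowns per unit of recording time. The first theorem is a limit that no lens can pass.

\begin{thm}\label{thm-upper}
For every lens, and for all $0<\ell\le1/4$, $\ell\le d\le1$ and $T\ge1$,
\[
\sigma(\Om;\ell,d,T)\le C\exp\Big(-c\,\frac d\ell-c\min\{m\log(1+m),T\}\Big).
\]
In particular, $\sigma\le Ce^{-c\Phi}$ when $T\ge1/\ell$.
\end{thm}

The second theorem shows that Helmholtz resonators reach this limit.

\begin{thm}\label{thm-lower}
Let $\ell$ be sufficiently small and $T\ge1/\ell$. There is a system $\Om$ as in Section \ref{sec-system}, with $N\asymp\ell^{-2}$ and depending only on $f,\ell,T$, such that
\[
\sigma(\Om;\ell,d,T)\ge\frac{e^{-C\Phi}}{|\log\ell|^3}\qquad\text{for all }\ell\le d\le\frac{\sqrt\ell}{10}.
\]
If $T\ge C\ell^{-2}$, one sensor suffices: for every fixed $\theta\in S^2_+$,
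\[
\|R(\cdot,\theta)\|_{L^2(0,T)}\ge e^{-Cd/\ell}\,|\log\ell|^{-3}\,\|a\|\qquad\text{for all }a\in\C^\cY.
\]
\end{thm}

\subsection{Main result on super-resolution and super-focusing}

Consider an object at distance $d\in[0,1/2]$ from the wall. We discretize it at scale $\ell$ by sources at height $d+\ell$. The optimal resolution at signal-to-noise ratio $e^s$ is
\[
\ell_*(d,T,s)=\inf\{\ell\le1/4:\ \sigma(\Om;\ell,d+\ell,T)\ge e^{-s}\text{ for some lens }\Om\}.
\]

\begin{thm}\label{thm-law}
Let $s\ge2$ and $\ell_\sharp=(d+T^{-1/2}\log s)/s$. If $\ell_\sharp$ is sufficiently small and
\[
C\log|\log\ell_\sharp|\le s\le c\,\ell_\sharp^{-1/2},
\]
then $\ell_*(d,T,s)\asymp\ell_\sharp$. This order is attained by a system of Helmholtz resonators.
\end{thm}

The hypothesis covers signal-to-noise ratios from a power of $|\log\ell_\sharp|$ up to $\exp(c\,\ell_\sharp^{-1/2})$.

\begin{rmk}
Without a lens, let $a$ be a finite difference of order $P=\lfloor1/(2\ell)\rfloor$ along a row of the grid. Its far field is $O((k_*\ell)^P)$ in $L^2(\R\times S^2_+)$. So the resolution is at best of order $(\log s)/s$, whatever $T$ is. The best lens improves on this by a factor at least $c\,(d/\log s+T^{-1/2})^{-1}$.
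\end{rmk}

\begin{rmk}
By reciprocity, the transpose $\cA^t$ is the time-reversal experiment. A signal $\psi$ on $(0,T)\times S^2_+$ is reversed in time, filtered by $f$ and sent back, and $\cA^t\psi$ is the field on $\cY$ at time $0$. By linear algebra, $1/\sigma$ is the least constant such that every pattern $v\in\C^\cY$ equals $\cA^t\psi$ for some $\psi$ with $\|\psi\|\le\|v\|/\sigma$. The three theorems therefore also give the optimal cost of shaping a wave on $\cY$. For example, when $d=\ell$, one transducer can produce the value $1$ at any grid point and $0$ at all the others, with a signal of duration $O(\ell^{-2})$ and norm $O(|\log\ell|^3)$.
\end{rmk}

\section{Preliminaries on potential theory}\label{sec-pot}

\subsection{The Green function of an arbitrary lens}

Functions in the domain of $H$ are locally $H^2$ in $\R^3_+$. Hence $G_p=(H+1)^{-1}\delta_p$ belongs to $L^2(\Om,\kappa\,dx)$ for $p\in\R^3_+$. Put $\Om_5=D\cup(\R^3_+\cap\{|x|<5\})$, whose $\kappa$-measure is bounded. For a finite combination $g$ of Dirac masses in $\R^3_+$, define
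\[
\|g\|_*=\|(H+1)^{-1}g\|_{L^2(\Om_5,\kappa\,dx)}.
\]

\begin{lem}\label{lem-green}
Let $0\le\psi\in L^2$ with $\int\psi\kappa=1$, and let $U=(H+1)^{-1}\psi$. For $\lambda>0$ and $p\in\R^3_+$,
\[
\int_{\R^3_+}|\nabla\min(U,\lambda)|^2\le\lambda,\qquad 0\le U(p)\lesssim\frac1{\min\{p_3,\dist(p,\supp\psi)\}}.
\]
Consequently $0\le G_p(x)\lesssim1/\min\{p_3,|x-p|\}$ for almost every $x\in\Om$.
\end{lem}

\begin{proof}
Testing the equation with the negative part of $U$ gives $U\ge0$. Testing with $\min(U,\lambda)$ gives the first bound. The Sobolev inequality in $\R^3_+$ then yields $|\{U>\lambda\}\cap\R^3_+|\lesssim\lambda^{-3}$. So the mean of $U$ over a ball of radius $\rho$ in $\R^3_+$ is $O(1/\rho)$. In $\R^3_+\setminus\supp\psi$ we have $\Delta U=U\ge0$, and the mean value inequality gives the second bound. Finally, $U(p)=\int G_p\psi\kappa$. Let $\psi$ be the normalized indicator of a ball that shrinks to a Lebesgue point of $G_p$.
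\end{proof}

It follows that $\|\delta_y\|_*\lesssim1/d$ for $y\in\cY$, and hence
\begin{equation}\label{crude}
\Big\|\sum_ya_y\delta_y\Big\|_*\lesssim\ell^{-2}\|a\|.
\end{equation}
Differences of neighbouring sources satisfy a much better bound. Let $e_1=(1,0,0)$.

\begin{prop}[Sum rule]\label{prop-sum}
For every lens and every $\zeta\in\R^3$ with $|\zeta|\le d/4$,
\[
\sum_{y\in\cY}\|\delta_{y+\zeta+\ell e_1}-\delta_{y+\zeta}\|_*^2\lesssim n.
\]
\end{prop}

\begin{proof}
Put $p=y+\zeta$ and $q=p+\ell e_1$. Let $S_y$ and $S_y'$ be the closed neighbourhoods of the segment $[p,q]$ of radii $d/4$ and $d/2$. Both lie in $\R^3_+$. By Lemma \ref{lem-green},
\[
\int_{S_y'}(G_p^2+G_q^2)\,dx\lesssim d\le1 .
\]
Since $\Om_5$ has bounded measure, it remains to prove that for almost every $x\in\Om$,
\begin{equation}\label{sum-x}
\sum_{y:\ x\notin S_y'}|G_q(x)-G_p(x)|^2\lesssim n .
\end{equation}
Let $\psi$ be the normalized indicator of a ball around $x$, so small that it misses every $S'_y$ in this sum. Let $U$ be as in Lemma \ref{lem-green}. On these $S_y$ we have $U\le\lambda:=C/d$, and $|\nabla U|^2$ is subharmonic. Therefore
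\[
|U(q)-U(p)|^2\lesssim\ell^2d^{-3}\int_{S_y}|\nabla\min(U,\lambda)|^2 .
\]
Each point belongs to $O(d^2/\ell^2)$ of the sets $S_y$. Summing, and using Lemma \ref{lem-green} again, we get
\[
\sum_{y:\ x\notin S_y'}|U(q)-U(p)|^2\lesssim\ell^2d^{-3}\cdot d^2\ell^{-2}\cdot\lambda\lesssim d^{-2}\lesssim n.
\]
Shrinking the ball gives (\ref{sum-x}).
\end{proof}

\subsection{The far field}

Let $\Pi$ be the spectral projection of $H$ on $[0,k_*^2]$. For $\Im k>0$, let $F(k,\theta)$ be the far-field amplitude of $u_k=(H-k^2)^{-1}g$, so that $u_k(\rho\theta)\sim e^{ik\rho}F(k,\theta)/\rho$.

\begin{lem}\label{lem-far}
Let $g$ be a finite combination of Dirac masses in $\R^3_+\cap\{|x|\le2\}$.
\begin{itemize}
\item[(a)] $\|\Pi g\|\lesssim\|g\|_*$.
\item[(b)] The far field exists, and $R=\sum_{p\ge0}R_p$. Here $R_p$ is linear in $g$ and is a polynomial in $\theta$ of degree at most $p+1$. For all $q\ge0$, $t\in\R$ and $\theta\in S^2_+$,
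\[
|\p_t^qR_p(t,\theta)|\le k_*^q\,\frac{C^{p+1}}{p!}\,\|g\|_* .
\]
\item[(c)] $\|R\|_{L^2(\R\times S^2_+)}\lesssim\|\Pi g\|$.
\item[(d)] $F$ is holomorphic in $k$, with $|F|\lesssim\|g\|_*/\Im k$ for $|k-k_0|\le k_0/2$. In the sense of distributions, $\check R(k,\theta)=\check f(k)F(k+i0,\theta)$.
\end{itemize}
\end{lem}

\begin{proof}
Take a smooth $\chi$ that equals $1$ on $D$ and for $|x|\le3$, is radial in $\R^3_+$, and vanishes there for $|x|\ge4$. With $w=(H+1)^{-1}g$, put $g_1=\chi w$ and $g_2=[\Delta,\chi]w$. In the half-shell $2<|x|<5$, $w$ solves $\Delta w=w$ with the Neumann condition on the wall. Caccioppoli's inequality gives
\[
g=(H+1)g_1+g_2,\qquad \|g_1\|+\|g_2\|\lesssim\|g\|_* .
\]
This proves (a).

Let $f_1$ be the primitive of $f$ in the Schwartz class. Integrating by parts in (\ref{wave}),
\begin{equation}\label{u-rep}
u(t)=f(t)g_1+\int_{-\infty}^t\cos((t-\tau)\sqrt H)\big[(f_1-f_1'')(\tau)g_1+f_1(\tau)g_2\big]d\tau .
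\end{equation}
So $\sup_t\|u(t)\|\lesssim\|g\|_*$. Since $u$ is a convolution in time with $f$, its time spectrum lies in $[-k_*,k_*]$. Bernstein's inequality gives $\|\p_t^qu(t)\|\le Ck_*^q\|g\|_*$.

Restrict $u$ and $\chi$ to $\R^3_+$ and extend them evenly in $x_3$. Then $(1-\chi)u$ is the causal solution of the free wave equation in $\R^3$ with source $[\Delta,\chi]u=2\nabla\cdot(u\nabla\chi)-u\Delta\chi$. The retarded potential formula yields
\[
R(t,\theta)=-\frac1{4\pi}\int_{3\le|x|\le4}\big(\Delta\chi\,u+2\,\theta\cdot\nabla\chi\,\p_tu\big)(t+\theta\cdot x,x)\,dx .
\]
Expanding in powers of the time shift $\theta\cdot x$ gives (b).

As $t\to+\infty$, the upper limit in (\ref{u-rep}) can be replaced by $+\infty$ with an error $o(1)$ in $L^2$. The resulting expression is
\[
\tfrac12\big(e^{-it\sqrt H}\check f_1(\sqrt H)+e^{it\sqrt H}\check f_1(-\sqrt H)\big)g .
\]
Thus $\limsup\|u(t)\|\lesssim\|\Pi g\|$. Write $\int_{\R^3_+}|u(t)|^2$ in polar coordinates with radius $t-\tau$, and apply Fatou's lemma in $(\tau,\theta)$. This gives (c).

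The same cut-off argument in the frequency domain gives
\[
F=-\frac1{4\pi}\int e^{-ik\theta\cdot x}(\Delta\chi-2ik\,\theta\cdot\nabla\chi)\,u_k\,dx,\qquad u_k=g_1+(H-k^2)^{-1}\big((1+k^2)g_1+g_2\big).
\]
The spectral theorem and the Fourier--Laplace transform of (\ref{wave}) yield (d).
\end{proof}

\subsection{The field of the sources on the wall}

Let $\Gamma_k(x)=e^{ik|x|}/(2\pi|x|)$. When the wall is closed, the time-harmonic field of the sources on it is
\[
b(z,k)=\sum_{y\in\cY}a_y\Gamma_k(z-y),\qquad z\in\R^2 .
\]
The $j$-th resonator will read $b(z_j,\om_j)$. Different points are read at different frequencies, and $b$ may be exponentially small. So we need upper and lower bounds in one and the same norm. Define $\tilde g$ on $\R^2$, and the norm $\nn$ of $a$, by
\[
\widehat{\tilde g}(\xi)=e^{-\sqrt{1+d^2|\xi|^2}}\sum_ya_ye^{-i\xi\cdot y'},\qquad \nn=\|\tilde g\|_{H^{-1}(\R^2)} .
\]
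For a function $U$ on the wall, put $|U|_j=\sup_{\Lambda_j}(|U|+N^{-1/2}|\nabla U|)$. Let $W=\{k:|k-k_0|\le k_0/2,\ \Im k\ge0\}$.

\begin{prop}\label{prop-near}
There are constants $C_1$ and $\beta_0$ with the following property. Let $\ell$ be small, $\ell\le d\le\sqrt\ell/10$, $N=\lceil C_1\ell^{-2}\rceil$ and $\beta\le\beta_0$. Then
\[
\nn\gtrsim e^{-5d/\ell}\|a\|,\qquad \sum_j\sup_{k\in\Sigma}|b(\cdot,k)|_j^2\lesssim N\nn^2,\qquad \sum_j|b(z_j,\om_j)|^2\gtrsim N\nn^2,
\]
where $\Sigma$ is any segment in $W$.
\end{prop}

\begin{proof}
Step 1: properties of $\tilde g$. Write $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The sum $\sum a_ye^{-i\xi\cdot y'}$ is periodic with cell $Q_{\pi/\ell}$, and its squared $L^2$ norm on the cell is $(2\pi/\ell)^2\|a\|^2$. Since $|\xi|<5/\ell$ on the cell, the first bound follows. If $\xi\in Q_{\pi/\ell}$ and $\nu\in(2\pi/\ell)\Z^2$, then $|\xi+\nu|\ge|\xi|$. As $d\ge\ell$, we also have $e^{-d|\xi+\nu|}\lesssim e^{-d|\xi|}e^{-\ell|\nu|}$. Summing over $\nu$ gives
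\begin{equation}\label{inverse}
\|\tilde g\|_{H^{p-1}}\lesssim\ell^{-p}\nn,\qquad 0\le p\le3 .
\end{equation}
The inverse Fourier transform of $e^{-\la\xi\ra}$ in $\R^2$ is $(1+\la z\ra)e^{-\la z\ra}/(2\pi\la z\ra^3)$. Write $\tilde g=\tilde g_0+\tilde g_1$, where $\tilde g_0$ is the restriction of $\tilde g$ to $Q_{5/8}$. Since $1/(8d)-10d/\ell\ge1/(4\sqrt\ell)$,
\begin{equation}\label{tail}
\|\tilde g_1\|_{L^1\cap L^2}\lesssim\ell^{-3}e^{-1/(8d)}\|a\|\lesssim\ell^{10}e^{-10d/\ell}\|a\|.
\end{equation}
In particular $\|\tilde g_1\|_{L^1}+\|\tilde g_0\|_{H^{-1}}\lesssim\nn$.

Step 2: upper bound. The Fourier transform of $b(\cdot,k)$ is $\mu_k\widehat{\tilde g}$, where
\[
\mu_k(\xi)=\lambda^{-1}e^{\sqrt{1+d^2|\xi|^2}-d\lambda},\qquad \lambda=\sqrt{|\xi|^2-k^2},\quad\Re\lambda\ge0 .
\]
For real $k$ we take the limit from $\Im k>0$. We claim that
\begin{equation}\label{b-upper}
\|\nabla^p\p_k^qb(\cdot,k)\|_{L^2(Q_2)}\lesssim\ell^{-p}\nn,\qquad p\le3,\quad q\le1,\quad k\in W.
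\end{equation}
Split $b$ with a cut-off $\chi_0\in C_0^\infty(\R^2)$ equal to $1$ for $|\xi|\le3k_0$. On the support of $1-\chi_0$ we have $|\mu_k|+|\p_k\mu_k|\lesssim\la\xi\ra^{-1}$. So the high-frequency part is controlled by (\ref{inverse}).

The low-frequency part is $\Gamma_k(\cdot,d)*\psi*\tilde g$, where $\hat\psi=\chi_0e^{\sqrt{1+d^2|\xi|^2}}$ stays in a bounded subset of the Schwartz class. Because $\tilde g_0$ is supported in $Q_{5/8}$, we have $|\nabla^p\psi*\tilde g_0(z)|\lesssim\nn\la z\ra^{-3}$. With (\ref{tail}), this gives $\|\nabla^p\psi*\tilde g\|_{L^1\cap L^\infty}\lesssim\nn$. Finally, $|\Gamma_k(z,d)|+|\p_k\Gamma_k(z,d)|\lesssim1+1/|z|$. This proves (\ref{b-upper}).

Step 3: lower bound at $k_0$. The argument of $\mu_{k_0}$ is $0$ for $|\xi|>k_0$, and lies in $[\pi/2,\pi/2+dk_0]$ for $|\xi|<k_0$. Hence $\Re(e^{-i\pi/4}\mu_{k_0})\gtrsim\la\xi\ra^{-1}$.

Choose $K\in L^1(\R^2)$, supported in $|z|\le1/4$, with $\hat K$ positive and $\hat K\asymp\la\xi\ra^{-1}$. For instance, multiply the inverse Fourier transform of $\la\xi\ra^{-1}$ by a smooth positive definite bump. By Parseval's identity,
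\[
\nn^2\lesssim\Big|\int b(z,k_0)\,\overline{K*\tilde g(z)}\,dz\Big|\lesssim\|b(\cdot,k_0)\|_{L^2(Q_1)}\,\nn+\ell^8\nn^2 .
\]
Here we used that $K*\tilde g_0$ is supported in $Q_1$ and has $L^2$ norm $O(\nn)$. For the term with $\tilde g_1$ we used (\ref{tail}) and $|b|\lesssim\ell^{-2}\|a\|$. Thus $\|b(\cdot,k_0)\|_{L^2(Q_1)}\gtrsim\nn$.

Step 4: sampling. By (\ref{kron}), the discs $B_j$ of centre $z_j$ and radius $CN^{-1/2}$ cover $Q_1$ and have bounded overlap. Apply the Sobolev embedding $H^2\subset L^\infty$ on each disc. With (\ref{b-upper}) and $N\ge\ell^{-2}$, this gives
\begin{equation}\label{sample}
\sum_j\sup_{B_j}\big(|\p_k^qb|^2+\ell^2|\nabla\p_k^qb|^2\big)\lesssim N\nn^2,\qquad q\le1,\quad k\in W,
\end{equation}
with a constant independent of $C_1$ and $\beta$. Integrating in $k$ along $\Sigma$ gives the second assertion. Next,
\[
\nn^2\lesssim\|b(\cdot,k_0)\|^2_{L^2(Q_1)}\lesssim\frac1N\sum_j|b(z_j,k_0)|^2+\frac{\nn^2}{N\ell^2}.
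\]
The last term is absorbed when $C_1$ is large. By (\ref{sample}) with $q=1$,
\[
\sum_j|b(z_j,\om_j)-b(z_j,k_0)|^2\lesssim\beta^2N\nn^2 .
\]
This gives the third assertion when $\beta$ is small.
\end{proof}

\section{A single resonator problem}\label{sec-single}

\subsection{The aperture operator and the tuning}

Let $X_j$ be the space of distributions in $H^{-1/2}(\R^2)$ supported in $\overline{\Lambda_j}$. Let $\cL$ be the operator with kernel $1/(2\pi|x-y|)$. We give $X_j$ the norm $\|\varphi\|^2=\la\cL\varphi,\bar\varphi\ra$, where $\la\cdot,\cdot\ra$ is the bilinear pairing. Then $\cL:X_j\to X_j^*$ is an isometric isomorphism \cite[Section 3]{AZ}. Rescaling to the unit disc gives
\begin{equation}\label{scale}
\|1\|_{X_j^*}\asymp\e^{1/2},\qquad \|U\|_{X_j^*}\lesssim\e^{1/2}\sup(|U|+\e|\nabla U|),\qquad \|K\|_{X_i\to X_j^*}\lesssim\e\sup(|K|+\e|\nabla K|),
\end{equation}
for Lipschitz functions $U$ and Lipschitz kernels $K$. For the last bound, note that on the unit scale $K$ extends to an element of $H^1(\R^4)\subset H^{1/2}(\R^2)\otimes H^{1/2}(\R^2)$.

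Let $\lambda_p\gtrsim r^{-2}$, $p\ge1$, be the positive Neumann eigenvalues of the cross-section of $D_j$, with real orthonormal eigenfunctions $\phi_p$. By separation of variables, the Neumann-to-Dirichlet map of $D_j$ is
\[
G_j^{in}(k)=-\gamma_j(k)\,1\otimes1+\sum_{p\ge1}\frac{\coth(h_j\sqrt{\lambda_p-k^2})}{\sqrt{\lambda_p-k^2}}\,\phi_p\otimes\phi_p,\qquad \gamma_j(k)=\frac{\cot(kh_j)}{\pi r^2k}.
\]
The aperture operator is $\cM_j(k)=\Gamma_k+G_j^{in}(k):X_j\to X_j^*$, where $\Gamma_k$ acts by convolution. Its static part is
\[
\cP=\cL+\sum_{p\ge1}\lambda_p^{-1/2}\phi_p\otimes\phi_p .
\]
We have $\cL\le\cP\le C\cL$. Indeed, both forms scale in the same way. For $r=1$, the form defined by the sum is bounded by the squared norm of $\varphi$ in the dual of $H^{1/2}$ of the disc, and hence by $C\|\varphi\|^2_{H^{-1/2}(\R^2)}\le C\la\cL\varphi,\bar\varphi\ra$.

Consequently $c_\e=\la\cP^{-1}1,1\ra\asymp\e=r^2$. This number depends on neither $j$ nor the depth. We define $h_j$ by
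\begin{equation}\label{depth}
\tan(\om_jh_j)=\frac{c_\e}{\pi r^2\om_j},\qquad 0<\om_jh_j<\frac\pi2 .
\end{equation}
Then $\om_jh_j$ stays in a compact subset of $(0,\pi/2)$. Moreover $\gamma_j(\om_j)=1/c_\e$ and $-r^2\gamma_j'(\om_j)\asymp1$.

Fix $\beta\le\min\{\beta_0,k_0/10\}$ so small that, in the disc $|k-k_0|\le5\beta$, two properties hold. First, $\check f$ is holomorphic and nonzero. Second, the function
\begin{equation}\label{tj}
t_j(k)=\frac1{\gamma_j(k)-1/c_\e}
\end{equation}
has only the simple pole $\om_j$ and satisfies $|t_j(k)|\lesssim r^2/|\om_j-k|$. We put $A_j=\lim_{k\to\om_j}(\om_j-k)t_j(k)$, so that $A_j\asymp r^2=V/N$.

\subsection{The inhomogeneous problem}

From now on $N=\lceil C_1\ell^{-2}\rceil$, $C_2=8\pi/\beta$ and $1/\ell\le T\le C_2N$. We work on the segment
\[
\Sigma=\{k:\ |\Re k-k_0|\le3\beta,\ \Im k=1/T\},
\]
with the weights $w_j=w_j(k)=1/(N|\om_j-k|)$. If $\Re k=k_0+\beta\iota/N$, then
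\begin{equation}\label{weights}
\frac1N\lesssim w_j\lesssim\frac1{1+|j-\iota|},\qquad |t_j|\lesssim Vw_j,\qquad \sum_jw_j\lesssim\log N,\qquad \int_\Sigma w_j\,|dk|\lesssim\frac{\log N}N .
\end{equation}

\begin{lem}\label{lem-single}
Let $V$ be small and $k\in\Sigma$. Then $\cM_j$ is invertible and $\|\cM_j^{-1}\|\lesssim Vw_j/\e$. For Lipschitz functions $U$ and $U'$,
\[
\big|\la\cM_j^{-1}U,U'\ra+t_jU(z_j)U'(z_j)\big|\lesssim V^2w_j\,|U|_j|U'|_j .
\]
\end{lem}

\begin{proof}
Let $\cM_j^0=\cP-\gamma_j1\otimes1$. The kernel $\Gamma_k-\Gamma_0$ is bounded and Lipschitz. The coefficient of $\phi_p\otimes\phi_p$ in $G_j^{in}$ is $\lambda_p^{-1/2}(1+O(r^2))$, uniformly in $p$. By (\ref{scale}), $\|\cM_j-\cM_j^0\|\lesssim\e$.

Put $\mu=\cP^{-1}1/c_\e$ and $B=\cP^{-1}-c_\e\,\mu\otimes\mu$. Then $\la\mu,1\ra=1$ and $\|\mu\|\lesssim\e^{-1/2}$. The operator $B$ is symmetric and bounded, and $B1=0$. Direct multiplication shows that
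\[
(\cM_j^0)^{-1}=B-t_j\,\mu\otimes\mu .
\]
Its norm is $O(1+Vw_j/\e)=O(Vw_j/\e)$, because $\e=V/N\lesssim Vw_j$. As $Vw_j$ is small, a Neumann series inverts $\cM_j$ and gives
\[
\|\cM_j^{-1}-(\cM_j^0)^{-1}\|\lesssim V^2w_j^2/\e .
\]
By (\ref{scale}), this difference contributes $O(V^2w_j^2)|U|_j|U'|_j$ to the pairing.

Next, (\ref{scale}) gives $\|U-U(z_j)\|_{X_j^*}\lesssim\e^{3/2}N^{1/2}|U|_j$. Therefore
\[
|\la\mu,U\ra-U(z_j)|\lesssim VN^{-1/2}|U|_j,\qquad |\la BU,U'\ra|\lesssim\e^3N|U|_j|U'|_j .
\]
Both resulting errors are $O(V^2w_j)|U|_j|U'|_j$.
\end{proof}

\section{The multiple resonators problem}\label{sec-multi}

\subsection{The interaction between resonators}

\begin{lem}\label{lem-HS}
For $k\in\Sigma$,
\[
\sum_{i\ne j}\frac{w_iw_j}{|z_i-z_j|^2}\lesssim(\log N)^3 .
\]
\end{lem}

\begin{proof}
By symmetry it suffices to sum over pairs with $|j-\iota|\ge|i-\iota|$. Fix $i$, and group these $j$ according to the dyadic interval $[S,2S)$ that contains $1+|j-\iota|$. There are $O(\log N)$ groups. The indices of one group, together with $i$, lie in an interval of length $4S$. By (\ref{kron}), the corresponding points of $Q_1$ are $cS^{-1/2}$-separated. Counting them in dyadic annuli around $z_i$ gives
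\[
\sum_{j\text{ in the group},\ j\ne i}|z_i-z_j|^{-2}\lesssim S\log(2+S).
\]
Since $w_j\lesssim1/S$ in the group, we get $\sum_jw_j|z_i-z_j|^{-2}\lesssim(\log N)^2$. Multiply by $w_i$ and use (\ref{weights}).
\end{proof}

\subsection{The far field of the system}

Let $e_\theta(z)=e^{-ik\theta\cdot z}$, and define
\[
F_0=\frac1{2\pi}\sum_ya_ye^{-ik\theta'\cdot y'}\cos(k\theta_3d),\qquad F_1=\frac1{2\pi}\sum_jt_j(k)\,b(z_j,k)\,e_\theta(z_j).
\]
These are the direct wave and the wave scattered once.

\begin{prop}\label{prop-multi}
Under the hypotheses of Proposition \ref{prop-near}, if $V(\log N)^{3/2}$ is sufficiently small, then uniformly in $\theta\in S^2_+$,
\[
\|F-F_0-F_1\|_{L^2(\Sigma)}\lesssim V^2(\log N)^{5/2}\,\nn .
\]
\end{prop}

\begin{proof}
Let $\varphi_j=-\p_3u_k|_{\Lambda_j}\in X_j$. In $\R^3_+$, $u_k$ is the field of the sources above the closed wall plus $\sum_j\Gamma_k*\varphi_j$. On the cavity side of $\Lambda_j$, its trace is $-G_j^{in}\varphi_j$. Continuity across the apertures gives
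\[
\cM_j\varphi_j+\sum_{i\ne j}\Gamma_k*\varphi_i=-b\quad\text{on }\Lambda_j,\qquad F=F_0+\frac1{2\pi}\sum_j\la\varphi_j,e_\theta\ra .
\]
Write this system as $(\mathbf M+\mathbf G)\varphi=-b$ on the Hilbert sum of the $X_j$, where $\mathbf M$ is the diagonal part. Let $\mathbf w=\operatorname{diag}(w_j)$.

By (\ref{scale}), the $(j,i)$ block of $\mathbf G$ has norm $O(\e/|z_i-z_j|)$. Lemmas \ref{lem-single} and \ref{lem-HS} give
\[
\|\mathbf w^{-1/2}\mathbf M^{-1}\mathbf w^{-1/2}\|\lesssim V/\e,\qquad \|\mathbf w^{1/2}\mathbf G\mathbf w^{1/2}\|\lesssim\e(\log N)^{3/2}.
\]
The product of these norms is small. So the Neumann series converges, and
\[
\big\|\mathbf w^{-1/2}\big((\mathbf M+\mathbf G)^{-1}-\mathbf M^{-1}\big)\mathbf w^{-1/2}\big\|\lesssim V^2(\log N)^{3/2}/\e .
\]
By (\ref{scale}) and (\ref{weights}),
\[
\|\mathbf w^{1/2}e_\theta\|^2\lesssim\e\log N,\qquad \|\mathbf w^{1/2}b\|^2\lesssim\e\sum_jw_j|b|_j^2 .
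\]
Apply Lemma \ref{lem-single} to the remaining term $-\la\mathbf M^{-1}b,e_\theta\ra$, and use the Cauchy--Schwarz inequality. We obtain
\[
|F-F_0-F_1|^2\lesssim V^4(\log N)^4\sum_jw_j|b|_j^2 .
\]
Integrate over $\Sigma$, and use (\ref{weights}) and Proposition \ref{prop-near}.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-upper}}

Step 1: the limit due to distance. We show that
\begin{equation}\label{up1}
\sigma\lesssim e^{-cd/\ell}.
\end{equation}
For $p\in\R^3_+$, let $Z(p)=\Pi(\delta_{p+\ell e_1}-\delta_p)$. Average Proposition \ref{prop-sum} over $\zeta$, and use Lemma \ref{lem-far}(a). We find a point $y\in\cY$ with $y_1\le0$ such that the mean of $\|Z\|^2$ over the ball $B(y,d/4)$ is $O(1)$.

Functions $v$ in the range of $\Pi$ satisfy $-\Delta v=Hv$ in $\R^3_+$. Hence $\Delta_pZ=-HZ$, and the $L^2$-valued function $\cosh(\tau\sqrt H)Z(p)$ is harmonic in $(p,\tau)\in\R^3_+\times\R$. On the range of $\Pi$, the operator $\cosh(\tau\sqrt H)$ is uniformly bounded for $|\tau|\le1$. The interior estimates for harmonic functions give
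\[
\|\p_1^PZ(p)\|\le C(C_3P/d)^P\qquad\text{for }|p-y|\le d/8,\quad P\ge0 .
\]
Take $P=\lfloor c_3d/\ell\rfloor$ with $c_3=\min\{1/8,1/(eC_3)\}$. Let $g$ be the forward difference of $\delta_y$ of order $P+1$, with step $\ell e_1$. It is supported in $\cY$, and its amplitudes satisfy $\|a\|\ge1$. Since $\Pi g$ is the $P$-th difference of $Z$ at $y$,
\[
\|\Pi g\|\le C(C_3P\ell/d)^P\le Ce^{-P}.
\]
Lemma \ref{lem-far}(c) now gives (\ref{up1}).

Step 2: the limit due to time. We show that
\begin{equation}\label{up2}
\sigma\lesssim e^{-cm\log(1+m)}+e^{-T}.
\end{equation}
By (\ref{up1}) we may assume that $m$ is large. Choose at least $n/3$ disjoint pairs $\{y,y+\ell e_1\}$ in $\cY$. The corresponding differences are orthogonal in $\C^\cY$. By Proposition \ref{prop-sum}, the map $a\mapsto(H+1)^{-1}g|_{\Om_5}$ has squared Hilbert--Schmidt norm $O(n)$ on their span. So there is a subspace $E$, of dimension at least $n/6$, on which $\|g\|_*\lesssim\|a\|$.

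Let $R'$ be the Taylor polynomial in $t$ at $0$ of $\sum_{p<J}R_p$, of degree less than $\lceil(1+e^2k_*)T\rceil$. By Lemma \ref{lem-far}(b), for $a\in E$, $0\le t\le T$ and $\theta\in S^2_+$,
\[
|R(t,\theta)-R'(t,\theta)|\le\delta\|a\|,\qquad \delta=C\big((C/J)^J+e^{-T}\big).
\]
Polynomials of degree at most $J$ on the sphere form a space of dimension $(J+1)^2$. So the linear map $a\mapsto R'$ has rank $O(TJ^2)$. Since $n\asymp m^2T$, this rank is at most $n/12$ for $J=\lfloor cm\rfloor$.

Let $E'$ be the kernel of this map in $E$. Its dimension is at least $n/12$. On $E'$, each functional $a\mapsto R(t,\theta)$ has norm at most $\delta$. Hence $\cA|_{E'}$ has squared Hilbert--Schmidt norm at most $2\pi T\delta^2$, and
\[
\sigma^2\le\frac{2\pi T\delta^2}{\dim E'}\lesssim\frac{\delta^2}{m^2}.
\]
This proves (\ref{up2}).

The geometric mean of (\ref{up1}) and (\ref{up2}) gives the theorem. If $T\ge1/\ell$, then $m\le\sqrt T$, so $m\log(1+m)\le T$. \qed

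\subsection{Proof of Theorem \ref{thm-lower}}

We may assume $T\le C_2N$. Indeed, $\sigma$ is nondecreasing in $T$, and replacing a larger $T$ by $C_2N$ changes $\Phi\ge1$ by $O(1)$. Let $I=[T/4,3T/4]$ and $M=1+m$. We call a quantity \emph{negligible} if it is $O(\ell^{-C}e^{-cT}\|a\|)$, uniformly for $t\in I$ and $\theta\in S^2_+$.

Step 1: filtering. Let $\eta$ be the cut-off of Lemma \ref{lem-cut}, and let $R_\eta=\zeta*R$ with $\check\zeta=\eta/\check f$. By Lemma \ref{lem-far}(b) and (\ref{crude}), $|R|\lesssim\ell^{-2}\|a\|$ everywhere. Split $R$ into its parts on $(0,T)$ and outside $(0,T)$. Since $\check\zeta$ is bounded, Lemma \ref{lem-cut}(a) gives
\begin{equation}\label{filter}
\|R_\eta(\cdot,\theta)\|_{L^2(I)}\lesssim\|R(\cdot,\theta)\|_{L^2(0,T)}+\text{negligible}.
\end{equation}

Step 2: moving the contour. By Lemma \ref{lem-far}(d),
\[
2\pi R_\eta(t,\theta)=\int\eta(k)F(k+i0,\theta)e^{-ikt}dk .
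\]
Apply Stokes' formula in the strip $0<\Im k<1/T$, with the extension $\tilde\eta$ of Lemma \ref{lem-cut}(b). There $|e^{-ikt}|\le e$, and the factor $\Im k$ in the bound for $\bar\p\tilde\eta$ compensates the growth of $F$. Thus
\[
2\pi R_\eta(t,\theta)=\int_\Sigma\tilde\eta\,Fe^{-ikt}dk+\text{negligible}.
\]
The function $F_0+F_1$ is meromorphic in $|k-k_0|\le5\beta$. Its only poles are the $\om_j$, near which $\tilde\eta=1$. Away from $|\Re k-k_0|\le2\beta$, and on the line $\Im k=-\gamma_0$, it is $O(\ell^{-C}\|a\|)$. Move its contour down to that line. By Lemma \ref{lem-cut}(b), the area term and the new line integral are negligible. The residues give $iS(t,\theta')$, where
\[
S(t,\theta')=\sum_jc_je^{-i\om_j(t+\theta'\cdot z_j)},\qquad c_j=A_j\,b(z_j,\om_j).
\]
For the remainder $F-F_0-F_1$ we use Plancherel's theorem on $\Sigma$ and Proposition \ref{prop-multi}. With (\ref{filter}), we obtain for every $\theta$
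\begin{equation}\label{main}
\|S(\cdot,\theta')\|_{L^2(I)}\lesssim\|R(\cdot,\theta)\|_{L^2(0,T)}+V^2(\log N)^{5/2}\nn+\text{negligible}.
\end{equation}

Step 3: conclusion. By Proposition \ref{prop-near} and $A_j\asymp V/N$, we have $\sum|c_j|^2\gtrsim V^2\nn^2/N$. Also $N\lesssim M^2T$. Lemma \ref{lem-exp} therefore gives
\[
\|S\|_{L^2(I\times\{|\theta'|<1\})}\ge\delta V\nn,\qquad \delta=e^{-C_4M\log(1+M)},
\]
with $C_4$ independent of $V$. Choose
\[
V=c_4\,\delta\,(\log N)^{-3},
\]
with $c_4$ small. This depends only on $f$, $\ell$ and $T$, and satisfies the hypothesis of Proposition \ref{prop-multi}.

Take the $L^2$ norm of (\ref{main}) in $\theta'$. The surface measure on $S^2_+$ dominates $d\theta'$, and the term with $V^2$ is absorbed. Using $\nn\gtrsim e^{-5d/\ell}\|a\|$, we get
\[
\|\cA a\|\ge c\,\delta^2(\log N)^{-3}e^{-5d/\ell}\|a\|-C\ell^{-C}e^{-cT}\|a\|.
\]
Here $M\log(1+M)+d/\ell\asymp\Phi\lesssim\ell^{-1/2}|\log\ell|$, while $T\ge1/\ell$. So the last term is absorbed for small $\ell$. This proves the first assertion.

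If $T=C_2N$, then $M\asymp1$. By the last statement of Lemma \ref{lem-exp}, $\|S(\cdot,\theta')\|_{L^2(I)}\gtrsim V\nn$ for each fixed $\theta$. The second assertion follows from (\ref{main}) in the same way. \qed

\subsection{Proof of Theorem \ref{thm-law}}

The hypotheses imply that $s$ is large, and that $d$ and $T^{-1/2}$ are at most $s\ell_\sharp\le c\sqrt{\ell_\sharp}$.

Let $\ell=K\ell_\sharp$, where $K$ is a large constant. Theorem \ref{thm-lower} applies at height $d+\ell$. We have $(d+\ell)/\ell\le1+s/K$ and $m\le s/(K\log s)$, so $\Phi\le1+2s/K$. The system of resonators thus satisfies
\[
\log(1/\sigma)\le C+2Cs/K+3\log|\log\ell|\le s .
\]
Hence $\ell_*\le K\ell_\sharp$.

Conversely, let $\ell\le\ell_\sharp/K$. Then either $d/\ell\ge Ks/2$ or $m\ge Ks/(2\log s)$. In the second case $m\log(1+m)\ge Ks/4$. Moreover $T\ge1/\ell_\sharp\ge s^2\ge Ks$. By Theorem \ref{thm-upper}, every lens has $\sigma\le Ce^{-cKs/4}<e^{-s}$ if $K$ is large. Hence $\ell_*\ge\ell_\sharp/K$. \qed

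\section{Concluding remarks}\label{sec-concl}

A lossless resonant lens turns a far-field problem into a near-field problem, and the price is recording time. Formula (\ref{law}) gives the rate of exchange. Packing the resonators more densely, or making them more elaborate, cannot improve its order.

Three questions are left open. First, Theorems \ref{thm-upper} and \ref{thm-lower} differ by the factor $|\log\ell|^3$, so we do not know whether a bounded signal-to-noise ratio allows arbitrarily fine resolution. Second, we have not determined the constants in the exponent, nor shown that the upper bound is attained when $d>\sqrt\ell/10$ or $T<1/\ell$. Third, as in \cite{AZ}, the model has no viscous or thermal losses. These matter for apertures as small as ours. We expect them to replace $T$ by the absorption time when the latter is shorter, up to logarithmic factors, but we have not proved this.

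\appendix

\section{A lower bound for exponential sums}

We use two known inequalities.
\begin{itemize}
\item[(I1)] If the real numbers $\om_j$ are $\gamma$-separated and $I$ is an interval, then \cite{MV}
\[
\Big|\int_I\Big|\sum c_je^{-i\om_jt}\Big|^2dt-|I|\sum|c_j|^2\Big|\le\frac{2\pi}\gamma\sum|c_j|^2 .
\]
\item[(I2)] There are absolute constants $A$ and $c$ such that, for any points $\lambda_j\in\R^3$ that are $A$-separated in the maximum norm \cite[Chapter 8]{KL},
\[
\int_{[0,1]^3}\Big|\sum c_je^{-i\lambda_j\cdot x}\Big|^2dx\ge c\sum|c_j|^2 .
\]
\end{itemize}

\begin{lem}\label{lem-exp}
With the notation of Section \ref{sec-proofs}, for any coefficients $\mathbf c=(c_j)$,
\[
\|S\|_{L^2(I\times\{|\theta'|<1\})}\ge e^{-CM\log(1+M)}\sqrt T\,\|\mathbf c\|.
\]
If $T=C_2N$, then $\|S(\cdot,\theta')\|_{L^2(I)}\gtrsim\sqrt T\|\mathbf c\|$ for every real $\theta'$.
\end{lem}

\begin{proof}
The last statement is (I1) with $\gamma=\beta/N$ and $|I|=4\pi/\gamma$. For the first, normalize $\|\mathbf c\|=1$, and regard $S$ as a function of $\theta'\in\R^2$ with values in $L^2(I)$.

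If $T|\om_i-\om_j|<2A$ and $i\ne j$, then $|i-j|\lesssim N/T\lesssim M^2$. By (\ref{kron}) and $M\le1+\sqrt T$,
\[
|\om_iz_i-\om_jz_j|\ge c/M-C/T\ge c/(2M).
\]
So the points $(T\om_j/2,\Theta\om_jz_j)$ are $A$-separated if $\Theta=CM$ with $C$ large. By (I2), there is $\theta'_0\in[0,\Theta]^2$ with $\|S(\theta_0')\|\gtrsim\sqrt T$.

By (I1), the homogeneous part of degree $p$ in the Taylor series of $S$ has norm at most $CM\sqrt T(C|\theta'|)^p/p!$. Let $S_P$ be the sum of the parts of degree less than $P$. For $P\ge C|\theta'|$,
\[
\|S(\theta')-S_P(\theta')\|\lesssim M\sqrt T\,(C|\theta'|/P)^P .
\]
Expanding $S_P$ in products of Legendre polynomials on $Q_{1/2}$ gives
\[
\|S_P(\theta_0')\|\le(C\Theta)^P\|S_P\|_{L^2(I\times\{|\theta'|<1\})}.
\]
Combining these bounds,
\[
\sqrt T\lesssim(C\Theta)^P\|S\|_{L^2(I\times\{|\theta'|<1\})}+M\sqrt T\,(C\Theta/P)^P .
\]
Take $P=\lceil C'\Theta\rceil$ with $C'$ large. The last term is absorbed, and the lemma follows.
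\end{proof}

\section{A frequency cut-off}

\begin{lem}\label{lem-cut}
There is a constant $0<\gamma_0\le\beta$ such that, for large $T$, there is $\eta\in C_0^\infty(\R)$ with the following properties. It is supported in $|\om-k_0|\le3\beta$ and equals $1$ on $|\om-k_0|\le2\beta$. Moreover:
\begin{itemize}
\item[(a)] If $\check\zeta=\eta/\check f$, then $|\check\zeta|\lesssim1$ and $\int_{|t|\ge T/4}|\zeta|\lesssim e^{-cT}$.
\item[(b)] $\eta$ has a smooth extension $\tilde\eta(\om+i\gamma)$, which vanishes for $|\om-k_0|\ge3\beta$ and equals $1$ for $|\om-k_0|\le2\beta$. For $|\gamma|\le\gamma_0$,
\[
|\tilde\eta|\le e^{T|\gamma|/8},\qquad |\bar\p\tilde\eta|\lesssim|\gamma|e^{-cT}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $P=\lfloor c_0T\rfloor$, with $c_0$ small. We use an Ehrenpreis cut-off \cite[Section 1.4]{Hormander}, obtained by convolving an indicator function with $P$ bumps of width $c\beta/P$. It has the stated support and satisfies $|\eta^{(p)}|\le(CP)^p$ for $p\le P$.

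Since $1/\check f$ is holomorphic near $\supp\eta$, Leibniz's rule gives $|\check\zeta^{(P)}|\le(CP)^P$. Hence $|\zeta(t)|\lesssim(CP/|t|)^P$, and (a) follows.

For (b), put $\tilde\eta=\sum_{p<P}\eta^{(p)}(\om)(i\gamma)^p/p!$. Then $|\tilde\eta|\le e^{CP|\gamma|}$, and
\[
|\bar\p\tilde\eta|=\frac{|\eta^{(P)}(\om)|\,|\gamma|^{P-1}}{2(P-1)!}\le CP(C|\gamma|)^{P-1}.
\]
It suffices to take $c_0$ and $\gamma_0$ small.
\end{proof}

\end{document}
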